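\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=2.7cm,bottom=2.8cm,left=2.4cm,right=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title[Controllability of the LLG equation: an elementary proof]
{An Elementary Proof of Local Exact Controllability for the
Landau--Lifshitz--Gilbert Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Jiao and Tai: a state of small energy for
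the Landau--Lifshitz--Gilbert equation on $\TT^2$ can be driven onto any nearby
uncontrolled trajectory, in any positive time, by a bounded magnetic field
supported in a given open set. In a stereographic chart, we take a control that
acts on the whole torus and multiply it by an explicit localised function with
the same low Fourier modes as the constant $1$. Since the trajectories are
analytic, the resulting error is exponentially small, and repeating the step on
shrinking time intervals removes it. The proof uses Fourier series, energy
estimates and the contraction principle. It needs no Carleman estimate,
observability inequality or linear controllability theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Landau--Lifshitz--Gilbert (LLG) equation governs the direction
$m(x,t)\in\Sph$ of the magnetization of a ferromagnet. We work on
$\TT^2=(\mathbb R/2\pi\mathbb Z)^2$ with the exchange energy
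$E(m)=\frac12\int_{\TT^2}|\nabla m|^2$, a damping constant $\alpha>0$ and a
gyromagnetic constant $\gamma\in\mathbb R$. When an external field $u$ is
applied in a region $\omega\subseteq\TT^2$, the equation reads
\begin{equation}\label{eq:LLG}
\left\{
\begin{aligned}
\p_t m&=\alpha\big(\Delta m+|\nabla m|^2m\big)+\gamma\,m\times\Delta m
+\chi_\omega\big[\gamma\,m\times u-\alpha\,m\times(m\times u)\big],\\
m(0)&=m_0 .
\end{aligned}
\right.
\end{equation}
The question is whether $u$ can be chosen so that $m$ meets a prescribed
uncontrolled solution, that is, a solution with $u=0$, at a prescribed time.

\subsection{Literature review}

Jiao and Tai \cite{JT} answered this question for data of small energy. They let
the solution evolve until it lies in a stereographic chart, and then use the
method of Fursikov and Imanuvilov \cite{FI}. Two Carleman estimates give
observability of the linearised system, duality gives an $L^2$ control, interior
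regularity turns it into a bounded one, and maximal regularity together with
Kakutani's theorem handles the nonlinearity. Carleman estimates for a complex
principal part were proved earlier by Fu \cite{Fu} and by Rosier and Zhang
\cite{RZ}. For the harmonic map heat flow, see Liu \cite{Liu} and Coron and
Xiang \cite{CX}. We keep the first step of \cite{JT}, the reduction to a chart,
and prove the version of it that we need. All the later steps are replaced.
\smallskip

Alternating control and free evolution on shrinking intervals is the idea of
Lebeau and Robbiano \cite{LR}. Time iteration was applied to nonlinear equations
in \cite{LTT,ACU}; see Marbach's notes \cite{Mar}. Xiao and Zhang \cite{XZ}
recently combined it with a spectral inequality to steer the cubic
Ginzburg--Landau equation to zero. A non-constant target brings a further
difficulty, because the linearised equation then couples high and low
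frequencies.
\smallskip

It is known that analyticity can take the place of Carleman estimates for linear
equations; see Apraiz and Escauriaza \cite{AE} and Escauriaza, Montaner and
Zhang \cite{EMZ}. The closest work of this kind is that of L\"u and Wang
\cite{LW}, who treat a frequency-mixing analytic coefficient in a linear
stochastic equation on the torus. These papers prove observability through
propagation of smallness, whereas we construct the control for the nonlinear
equation directly. Laurent and Rosier \cite{LaR} reach small analytic targets
for one-dimensional nonlinear heat equations by a different method. Two of our
tools are classical. Exponential Fourier weights that vary in time come from
Foias and Temam \cite{FT}. Our cut-off function is a finite version of the
multiplier construction in the moment method \cite{FR}, built from repeated
convolutions as in \cite[Section~1.3]{Hor}.

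\subsection{Main result}

A \emph{strong solution} of \eqref{eq:LLG} on $[0,T]$ is an $\Sph$-valued map
\[
m\in L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1)
\]
that satisfies the equation almost everywhere. As in \cite{JT}, the set of
targets is
\[
\mathcal T(\varepsilon,T,m_0):=\big\{m^*(T):\ m^*\text{ is an uncontrolled strong
solution},\ \|m^*(0)-m_0\|_{H^1}\le\varepsilon\big\}.
\]
The following statement is \cite[Theorem~1.1]{JT}.

\begin{theorem}[\bf Local exact controllability]\label{thm:main}
For every non-empty open set $\omega\subseteq\TT^2$ and every $T>0$, there is
$\varepsilon>0$ with the following property. If $m_0\in H^1(\TT^2;\Sph)$,
$E(m_0)<\varepsilon$ and $m_T\in\mathcal T(\varepsilon,T,m_0)$, then for some
$u\in L^\infty(\omega\times(0,T);\mathbb R^3)$ the problem \eqref{eq:LLG} has a
unique strong solution on $[0,T]$, and $m(T)=m_T$.
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. Apart from textbook analysis,
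it quotes only the existence of uncontrolled solutions of small energy
(Theorem~\ref{thm:GH}), which is also taken as known in \cite{JT}.
\smallskip

Here is the idea. If $\omega=\TT^2$, one can interpolate between the state and
the target, and use the residual $F$ of the interpolant as the control. For
general $\omega$ we use $\phi_MF$, where $\phi_M$ is supported in $\omega$ and
$\phi_M-1$ has no frequency below $M$. Such a function exists with size at most
$e^{(\rho-1)M}$, where $\rho$ depends only on $\omega$. Thus $\phi_M-1$ has size
at most $e^{-M}$ when measured with the Fourier weight $e^{-\rho|k|}$. This weak
norm is stable under multiplication by functions that are analytic with radius
$\rho$, and small uncontrolled solutions become such functions. Parabolic
smoothing then converts the weak norm back into the analytic one, in time $\tau$
and at the price $e^{C/\tau}$. One step therefore changes the analytic distance
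$d$ to the target into at most
\[
e^{C/\tau}\big(e^{-M}d+e^{2(\rho-1)M}d^2\big).
\]
We take $M=n^3$, $\tau=n^{-2}$ and $d=e^{-(2\rho-1)n^3}$. The gain $e^{-n^3}$
beats all losses, which are $e^{O(n^2)}$, and the times are summable. The
controls tend to zero uniformly, so their boundedness needs no separate
argument.
\smallskip

The method uses that the target trajectory is close to a constant, as it is in
Theorem~\ref{thm:main}. It does not give the auxiliary results of \cite{JT} on
linear systems with merely bounded coefficients or on large trajectories in the
chart.

\subsection{Notation and organisation}

We set $\beta:=\alpha+i\gamma$, $e_3:=(0,0,1)$ and $r^+:=\max\{r,0\}$. Function
spaces are taken over $\TT^2$. Fourier coefficients are normalised by
$g=\sum_k\widehat g(k)e^{ik\cdot x}$, and $|k|$ is the Euclidean norm. Constants
denoted by $C$ depend at most on $\alpha$, $\gamma$ and $\omega$. We use
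Ladyzhenskaya's inequality
\begin{equation}\label{eq:Lad}
\|g\|_{L^4}^2\le C\|g\|_{L^2}\|g\|_{H^1},
\end{equation}
in which $\|\nabla g\|_{L^2}$ may replace $\|g\|_{H^1}$ if $g$ has mean zero.
\smallskip

Section~\ref{sec:entry} brings the state and the target into one chart.
Section~\ref{sec:weights} proves a perturbation estimate in weighted norms.
Section~\ref{sec:step} constructs the control for one step, and
Section~\ref{sec:proof} iterates it. The change of coordinates is checked in
Appendix~\ref{app}.

\section{Entering a neighbourhood of a point on the sphere}\label{sec:entry}

In this section we show that the uncontrolled flow improves small energy to
closeness to a constant in $H^3$. We start from the theorem of Guo and Hong
\cite[Theorem~3.13]{GH}, due to Struwe \cite{Str} when $\gamma=0$. We state only
its small-energy case, where the energy is too small to concentrate and there
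are no singular points.

\begin{theorem}[\bf Uncontrolled solutions of small energy]\label{thm:GH}
There is $\varepsilon_0=\varepsilon_0(\alpha,\gamma)>0$ such that, for $u=0$ and
$m_0\in H^1(\TT^2;\Sph)$ with $E(m_0)<\varepsilon_0$, the problem \eqref{eq:LLG}
has a solution that is strong on every $[0,T]$ and smooth on
$\TT^2\times(0,\infty)$.
\end{theorem}

Uniqueness, with or without a control, follows from the usual energy argument.

\begin{lemma}[\bf Uniqueness]\label{lem:unique}
For bounded $u$, the problem \eqref{eq:LLG} has at most one strong solution.
\end{lemma}

\begin{proof}
Let $m,m'$ be two strong solutions, and set $v:=m-m'$ and
$G:=|\nabla m|+|\nabla m'|$. By \eqref{eq:Lad}, $G\in L^4(\TT^2\times(0,T))$. We
test the difference of the equations with $v$. The precession term contributes
$\gamma\int v\cdot(m'\times\Delta v)=-\gamma\sum_j\int v\cdot(\p_jm'\times\p_jv)$,
so
\[
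\frac12\frac{d}{dt}\|v\|_{L^2}^2+\alpha\|\nabla v\|_{L^2}^2
\le C\int_{\TT^2}\Big(G|v||\nabla v|+\big(G^2+\|u\|_{L^\infty}\big)|v|^2\Big).
\]
By H\"older's and Young's inequalities and \eqref{eq:Lad}, the right-hand side
is at most
$\alpha\|\nabla v\|_{L^2}^2+C(1+\|u\|_{L^\infty}+\|G\|_{L^4}^4)\|v\|_{L^2}^2$.
Gr\"onwall's inequality gives $v=0$.
\end{proof}

\begin{lemma}[\bf $H^3$-distance from a constant]\label{lem:entry}
There is $\varepsilon_1=\varepsilon_1(\alpha,\gamma)\in(0,1]$ such that the
following holds for $0<\varepsilon\le\varepsilon_1$ and $0<L\le1$. Let
$m_0,m_0^*\in H^1(\TT^2;\Sph)$ satisfy $E(m_0)<\varepsilon$ and
$\|m_0-m_0^*\|_{H^1}\le\varepsilon$. Then the uncontrolled solutions $m,m^*$
with these data exist for all time, and there are $t_0\in[L/2,L]$ and
$p\in\Sph$ such that
\[
\|m(t_0)-p\|_{H^3}+\|m^*(t_0)-p\|_{H^3}\le C\sqrt\varepsilon/L .
\]
\end{lemma}

\begin{proof}
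Both $\|\nabla m_0\|_{L^2}^2$ and $\|\nabla m_0^*\|_{L^2}^2$ are at most
$9\varepsilon$, so Theorem~\ref{thm:GH} applies if $\varepsilon_1$ is small. Put
$E_j(t):=\|\nabla^jm(t)\|_{L^2}^2$, and define $E_j^*$ from $m^*$ in the same
way. On the torus, $E_2=\|\Delta m\|_{L^2}^2$, $E_3=\|\nabla\Delta m\|_{L^2}^2$
and $E_2^2\le E_1E_3$.

\step{Step 1. Two energy inequalities:}
Let $t>0$. Testing the equation with $-\Delta m$, and using
$m\cdot\Delta m=-|\nabla m|^2$ and \eqref{eq:Lad}, we find
\[
E_1'=-2\alpha\big\|\Delta m+|\nabla m|^2m\big\|_{L^2}^2
=-2\alpha\big(E_2-\|\nabla m\|_{L^4}^4\big)\le-2\alpha E_2+CE_1E_2 .
\]
The first equality shows that $E_1\le9\varepsilon$ at all times. Next, since
$|\nabla m|^2\le|\Delta m|$,
\[
\big|\p_j\p_tm-\alpha\,\p_j\Delta m-\gamma\,m\times\p_j\Delta m\big|
\le C|\nabla m||\nabla^2m| .
\]
Moreover, $\|\nabla m\|_{L^4}^2\|\nabla^2m\|_{L^4}^2\le
CE_1^{1/2}E_2E_3^{1/2}\le CE_1E_3$ by \eqref{eq:Lad}. Hence
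\[
E_2'=-2\sum_j\int_{\TT^2}\p_j\Delta m\cdot\p_j\p_tm
\le-2\alpha E_3+CE_1^{1/2}E_3 .
\]
For small $\varepsilon_1$ we conclude that $E_1'\le-\alpha E_2$ and
$E_2'\le-\alpha E_3$.

\step{Step 2. Choice of $t_0$ and $p$:}
By Step 1, on $[L/2,L]$ the derivative of $E_1+\alpha(t-L/2)E_2$ is at most
$-\alpha^2(t-L/2)E_3$. The same holds for $m^*$, so
\[
\alpha^2\int_{L/2}^L(t-L/2)\,(E_3+E_3^*)\,dt\le18\varepsilon .
\]
Thus $E_3(t_0)+E_3^*(t_0)\le C\varepsilon/L^2$ for some $t_0\in[L/2,L]$. At that
time each of the two maps is within $C\sqrt\varepsilon/L$ of its mean, in $H^3$
and hence uniformly. Since $\Delta m$ and
$m\times\Delta m=\sum_j\p_j(m\times\p_jm)$ have mean zero, we have
$|\frac d{dt}\int m|\le\alpha E_1\le9\alpha\varepsilon$, and likewise for $m^*$.
The two means therefore differ by at most $C\varepsilon$ at time $t_0$. Any
value $p$ of the map $m(t_0)$ has the required property.
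\end{proof}

\section{Weighted estimates for the projected equation}\label{sec:weights}

Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$, and parametrise
$\Sph\setminus\{-e_3\}$ by
\[
\Psi(z):=\frac{(2z,\,1-|z|^2)}{1+|z|^2},\qquad
\Psi^{-1}(m)=\frac{m_1+im_2}{1+m_3}.
\]
In this chart the LLG equation takes the well-known form (see \cite{LN,JT})
\begin{equation}\label{eq:z}
\p_tz-\beta\Delta z=\cN(z)+f,\qquad
\cN(z):=-\frac{2\beta\,\overline z}{1+|z|^2}\sum_{j=1}^2(\p_jz)^2 ,
\end{equation}
where $f$ is the new control. For $r\in\mathbb R$, of either sign, we define
\[
|g|_r:=\sum_{k\in\mathbb Z^2}e^{r|k|}|\widehat g(k)|,\qquad
\|g\|_r:=\sum_{k\in\mathbb Z^2}(1+|k|)\,e^{r|k|}|\widehat g(k)| .
\]
Both norms increase with $r$ and are unchanged by complex conjugation. Also
$\|g\|_{L^\infty}\le|g|_0$ and $|g|_r,\,|\p_jg|_r\le\|g\|_r$. Let $\cA$ and
$\cW$ be the Banach spaces with norms $|\cdot|_0$ and $\|\cdot\|_0$. Then
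$H^3\hookrightarrow\cW\hookrightarrow C^1$, the first embedding by the
Cauchy--Schwarz inequality. From $r|k+l|\le|r||k|+r|l|$ we obtain the product
estimate
\begin{equation}\label{eq:product}
|gh|_r\le|g|_{|r|}\,|h|_r\qquad(g,h\in\cA,\ r\in\mathbb R).
\end{equation}

For bounded $f$, a \emph{solution} of \eqref{eq:z} on $[0,L]$ is a function
$z\in C([0,L];\cW)$ that satisfies Duhamel's formula in $L^2$. The right-hand
side of \eqref{eq:z} is then bounded and $z(0)\in H^1$, so the energy estimate
for $\p_t-\beta\Delta$ gives $z\in L^2(0,L;H^2)\cap H^1(0,L;L^2)$. If $f$
vanishes outside $\omega$, the computation in Appendix~\ref{app} shows that
\begin{equation}\label{eq:lift}
m=\Psi(z)\quad\text{is a strong solution of \eqref{eq:LLG} with}\quad
u=d\Psi_z(f/\beta),\quad|u|\le2|f|/|\beta| .
\end{equation}

The next lemma says that the linear part of an increment of $\cN$ can be
estimated with a negative weight, provided that the base point is analytic.

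\begin{lemma}[\bf Increments of the nonlinearity]\label{lem:N}
Let $r\in\mathbb R$, $\|y\|_{|r|}\le\frac14$ and $\|w\|_{r^+}\le\frac14$. Then,
with $C_0:=11|\beta|$,
\[
|\cN(y+w)-\cN(y)|_r\le C_0\big(\|y\|_{|r|}\|w\|_r+\|w\|_{r^+}^2\big).
\]
\end{lemma}

\begin{proof}
For $\|z\|_{L^\infty}\le\frac12$ we have the uniformly convergent expansion
\[
\cN(z)=-2\beta\sum_{j=1}^2\sum_{l\ge0}(-1)^lz^l\,\overline z^{\,l+1}(\p_jz)^2 .
\]
At $z=y+w$, a monomial of degree $q=2l+3$ splits into $2^q$ products. The
product with no factor coming from $w$ cancels in the difference. By
\eqref{eq:product}, a product with exactly one such factor has $|\cdot|_r$-norm
at most $4^{2-q}\|y\|_{|r|}\|w\|_r$. A product with at least two has
$|\cdot|_{r^+}$-norm, and hence $|\cdot|_r$-norm, at most
$4^{2-q}\|w\|_{r^+}^2$. Finally, $4|\beta|\sum_{q=3,5,\dots}2^q4^{2-q}\le C_0$.
\end{proof}

We now fix
\[
C_1:=2\big(1+\alpha^{-1/2}\big),\qquad
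\delta:=\min\Big\{\frac18,\frac1{8C_0C_1}\Big\}.
\]
The following lemma will give both the analyticity of uncontrolled solutions and
the bound for the error caused by localising a control.

\begin{lemma}[\bf Perturbation estimate with a moving weight]\label{lem:stab}
Let $0<L\le1$, let $r:[0,L]\to\mathbb R$ be $\sigma$-Lipschitz, and put
$\Lambda:=2e^{\sigma^2L/(2\alpha)}$. Let $y\in C([0,L];\cW)$ satisfy
$\|y(t)\|_{|r(t)|}\le\delta$ for all $t$. Given $w_0\in\cW$ and a piecewise
continuous $g:[0,L]\to\cA$, set
\[
D_\nu:=\|w_0\|_{\nu(0)}+C_1\sup_t|g(t)|_{\nu(t)}\qquad\text{for }\nu\in\{r,r^+\}.
\]
If $\Lambda D_{r^+}\le\delta$, then the problem
\begin{equation}\label{eq:w}
\p_tw-\beta\Delta w=\cN(y+w)-\cN(y)+g,\qquad w(0)=w_0,
\end{equation}
has a solution $w\in C([0,L];\cW)$ such that, for all $t\in[0,L]$,
\begin{align}
\|w(t)\|_{r^+(t)}&\le\Lambda D_{r^+},\label{eq:crude}\\
\|w(t)\|_{r(t)}&\le\Lambda\big(D_r+C_0C_1\Lambda^2D_{r^+}^2\big).\label{eq:fine}
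\end{align}
\end{lemma}

\begin{proof}
Put $\mu:=\sigma^2/(2\alpha)$ and $[w]_\nu:=\sup_te^{-\mu t}\|w(t)\|_{\nu(t)}$.

\step{Step 1. The linear equation:}
Both weights $\nu\in\{r,r^+\}$ are $\sigma$-Lipschitz, and
$\sigma|k|\le\mu+\alpha|k|^2/2$. For $0\le s<t\le L$ and $h:=t-s$ we therefore
have
\[
e^{\nu(t)|k|}\big|e^{-\beta h|k|^2}\big|
\le e^{\mu h}e^{\nu(s)|k|}e^{-\alpha h|k|^2/2},
\qquad
(1+|k|)\,e^{-\alpha h|k|^2/2}\le\frac{C_1}{2\sqrt h}.
\]
Let $G:[0,L]\to\cA$ be piecewise continuous, and let
$v(t):=e^{t\beta\Delta}v_0+\int_0^te^{h\beta\Delta}G(t-h)\,dh$ with $v_0\in\cW$.
Summing over $k$ and integrating in $h$, we get
\begin{equation}\label{eq:linear}
[v]_\nu\le\|v_0\|_{\nu(0)}+C_1\sup_te^{-\mu t}|G(t)|_{\nu(t)} .
\end{equation}
The same bounds without weights, and dominated convergence, give
$v\in C([0,L];\cW)$.

\step{Step 2. Existence and \eqref{eq:crude}:}
The set $B:=\{w\in C([0,L];\cW):[w]_{r^+}\le2D_{r^+}\}$ is complete for the
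distance $[w-w']_{r^+}$. Its elements satisfy \eqref{eq:crude}, and so
$\|w(t)\|_{r^+(t)}\le\delta$. For $w\in B$, let $\Phi(w)$ be the function $v$ of
Step 1 with $v_0=w_0$ and with $G$ equal to the right-hand side of \eqref{eq:w}.
For $w,w'\in B$, apply Lemma~\ref{lem:N} with weight $r^+(t)$, base point $y+w$
and increment $w'-w$. Both have norm at most $2\delta$, so \eqref{eq:linear}
gives
\[
[\Phi(w')-\Phi(w)]_{r^+}\le4\delta C_0C_1[w'-w]_{r^+}\le\tfrac12[w'-w]_{r^+}.
\]
Also $[\Phi(0)]_{r^+}\le D_{r^+}$. Hence $\Phi$ is a contraction of $B$ into
itself, and its fixed point $w$ solves \eqref{eq:w}.

\step{Step 3. Proof of \eqref{eq:fine}:}
We now use \eqref{eq:linear} and Lemma~\ref{lem:N} with the weight $r$, and
bound the quadratic term by \eqref{eq:crude}. This gives
\[
[w]_r\le D_r+C_0C_1\big(\delta[w]_r+\Lambda^2D_{r^+}^2\big).
\]
Since $[w]_r\le[w]_{r^+}<\infty$ and $C_0C_1\delta\le\frac12$, the term
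containing $[w]_r$ can be absorbed, and \eqref{eq:fine} follows.
\end{proof}

\section{Construction of localised controls}\label{sec:step}

This section builds one step of the control. The set $\omega$ enters only
through the first lemma, which fixes the radius of analyticity $\rho$ for the
rest of the paper.

\subsection{A cut-off function close to \texorpdfstring{$1$}{1}}

\begin{lemma}[\bf Cut-off function]\label{lem:cutoff}
There is $\rho=\rho(\omega)>1$ such that, for every integer $M\ge1$, some
$\phi_M\in\cA$ supported in $\omega$ satisfies
\[
|\phi_M-1|_0\le|\phi_M|_0\le e^{(\rho-1)M},\qquad|\phi_M-1|_{-\rho}\le e^{-M}.
\]
\end{lemma}

\begin{proof}
The norms are translation invariant, so we may assume that
$[-a,a]^2\subset\omega$ with $0<a\le1$. Put $h:=a/(2M)$. Let $b$ be $2\pi$ times
the convolution of $2M$ copies of the uniform probability density on $[-h,h]$,
viewed as a function on $\mathbb R/2\pi\mathbb Z$. The distribution
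$\psi:=\prod_{j=1}^{M-1}(1+j^{-2}\p_x^2)\,b$ is supported in $[-a,a]$, and
\[
\widehat\psi(k)=\Big(\frac{\sin hk}{hk}\Big)^{2M}\,
\prod_{j=1}^{M-1}\Big(1-\frac{k^2}{j^2}\Big).
\]
Thus $\widehat\psi(0)=1$, and $\widehat\psi(k)=0$ for $0<|k|<M$. For $|k|\ge M$,
the inequality $M^M\le e^MM!$ gives
\[
|\widehat\psi(k)|\le\Big(\frac{2M}{a|k|}\Big)^{2M}\frac{|k|^{2M-2}}{((M-1)!)^2}
\le\Big(\frac{2e}a\Big)^{2M}\frac{M^2}{k^2}.
\]
Hence $\sum_k|\widehat\psi(k)|\le1+4M(2e/a)^{2M}\le(13/a)^{2M}$. In particular,
$\psi$ is a continuous function. Take $\phi_M(x):=\psi(x_1)\psi(x_2)$ and
$\rho:=1+4\log(13/a)$. Then $|\phi_M|_0\le e^{(\rho-1)M}$ and
$|\phi_M-1|_0=|\phi_M|_0-1$. The Fourier coefficients of $\phi_M-1$ vanish for
$|k|<M$, so $|\phi_M-1|_{-\rho}\le e^{-\rho M}|\phi_M-1|_0\le e^{-M}$.
\end{proof}

\subsection{One control step}

We measure the distance to the target against the sequence
\[
d_n:=e^{-(2\rho-1)n^3}.
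\]

\begin{proposition}[\bf From distance $d_n$ to distance $d_{n+1}$]\label{prop:step}
There is $n_*=n_*(\alpha,\gamma,\omega)\ge2$ such that the following holds for
all integers $n\ge n_*$, with $\tau:=n^{-2}$. Let $y$ be a solution of
\eqref{eq:z} on $[0,2\tau]$ with zero control and
$\sup_t\|y(t)\|_\rho\le\delta/2$. Let $\|z_0-y(0)\|_\rho\le d_n$. Then there are
a control $f$ supported in $\omega$ and a solution $z$ of \eqref{eq:z} on
$[0,2\tau]$ with $z(0)=z_0$ such that
\[
\|z(2\tau)-y(2\tau)\|_\rho\le d_{n+1},\qquad
\|f\|_{L^\infty}+\sup_t\|z(t)-y(t)\|_0\le\frac1n .
\]
\end{proposition}

\begin{proof}
Throughout, $n$ is large in terms of $\alpha$, $\gamma$ and $\omega$ only. In
particular, $d_n\le\delta/2$.

\step{Step 1. A control on the whole torus:}
Define
\[
v(t):=e^{t\beta\Delta}\big(z_0-y(0)\big),\qquad\theta(t):=(1-t/\tau)^+,\qquad
\widetilde y:=y+\theta v .
\]
Then $\|v(t)\|_\rho\le d_n$ and $\|\widetilde y(t)\|_\rho\le\delta$. The
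function $\widetilde y$ starts at $z_0$, equals $y$ on $[\tau,2\tau]$, and solves
\eqref{eq:z} with the control
\[
F:=\theta'v+\cN(y)-\cN(\widetilde y).
\]
This control vanishes for $t>\tau$. By Lemma~\ref{lem:N},
$|F(t)|_\rho\le(n^2+C_0\delta)d_n\le2n^2d_n$.

\step{Step 2. Localisation:}
Let $M:=n^3$ and
\[
f:=\phi_MF .
\]
Then $f$ is supported in $\omega$, and
$\|f\|_{L^\infty}\le2n^2e^{-\rho n^3}$ by Lemma~\ref{lem:cutoff}. The function
$z:=\widetilde y+w$ solves \eqref{eq:z} with control $f$ and datum $z_0$
provided that
\[
\p_tw-\beta\Delta w=\cN(\widetilde y+w)-\cN(\widetilde y)+(\phi_M-1)F,
\qquad w(0)=0 .
\]

\step{Step 3. Estimate of the error:}
We apply Lemma~\ref{lem:stab} to this problem, with $L=2\tau$, base point
$\widetilde y$ and weight
\[
r(t):=-\rho+2\rho\,(t/\tau-1)^+ .
\]
Thus $|r|\le\rho$, $r(2\tau)=\rho$, $\sigma=2\rho n^2$ and
$\Lambda=2e^{4\rho^2n^2/\alpha}$. The source acts only on $[0,\tau]$, where
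$r=-\rho$ and $r^+=0$. By \eqref{eq:product} and Lemma~\ref{lem:cutoff},
\begin{align*}
D_{r^+}&\le C_1|\phi_M-1|_0\,\sup_t|F(t)|_0\le2C_1n^2e^{-\rho n^3},\\
D_r&\le C_1|\phi_M-1|_{-\rho}\,\sup_t|F(t)|_\rho\le2C_1n^2e^{-2\rho n^3}.
\end{align*}
For large $n$ we have $\Lambda D_{r^+}\le\delta$. So $w$ exists, and
\eqref{eq:crude} and \eqref{eq:fine} give
\[
\sup_t\|w(t)\|_0\le e^{Cn^2-\rho n^3},\qquad
\|w(2\tau)\|_\rho\le e^{Cn^2-2\rho n^3}=e^{Cn^2-n^3}d_n .
\]
Now $z(2\tau)-y(2\tau)=w(2\tau)$ and $d_n\le e^{14\rho n^2}d_{n+1}$, which
proves the first assertion for large $n$. The second follows from
$z-y=\theta v+w$ and the bounds on $f$, $v$ and $w$.
\end{proof}

\section{Iteration and proof of the main result}\label{sec:proof}

We first join the steps together in the chart, and then return to the sphere.

\begin{proposition}[\bf Exact controllability in the chart]\label{prop:chart}
For every $L\in(0,1]$ there is $\eta=\eta(L,\alpha,\gamma,\omega)>0$ with the
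following property. If $\|y_0\|_0,\|z_0\|_0\le\eta$, then \eqref{eq:z} has on
$[0,L]$ a solution $y$ with datum $y_0$ and zero control, and a solution $z$
with datum $z_0$ and a control $f$ supported in $\omega$, such that
$\|f\|_{L^\infty}\le1$ and $z(L)=y(L)$.
\end{proposition}

\begin{proof}
Choose an integer $n_0\ge n_*$ with $\sum_{n\ge n_0}2n^{-2}\le L/2$, and set
\[
\Lambda:=2e^{2\rho^2/(\alpha L)},\qquad
\eta:=\frac{\min\{\delta,d_{n_0}\}}{2\Lambda}.
\]

\step{Step 1. Analytic smoothing:}
Apply Lemma~\ref{lem:stab} with base point $0$, source $0$ and weight
$r(t)=\rho\min\{1,2t/L\}$, once with datum $y_0$ and once with datum $z_0$. We
obtain uncontrolled solutions $y$ and $y^\sharp$ on $[0,L]$, and
\eqref{eq:crude} gives
\[
\|y(t)\|_\rho,\ \|y^\sharp(t)\|_\rho\le\tfrac12\min\{\delta,d_{n_0}\}
\qquad\text{for }L/2\le t\le L .
\]
On $[0,L/2]$ we take $z:=y^\sharp$ and $f:=0$. Then
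$\|z(L/2)-y(L/2)\|_\rho\le d_{n_0}$.

\step{Step 2. Iteration:}
Let $s_{n_0}:=L/2$ and $s_{n+1}:=s_n+2n^{-2}$, so that $s_n$ increases to a
limit $s_\infty\le L$. Apply Proposition~\ref{prop:step}, translated in time, on
each $[s_n,s_{n+1}]$ in turn. This defines $z$ and $f$ on $[0,s_\infty)$, with
$\|z(s_n)-y(s_n)\|_\rho\le d_n$ for all $n\ge n_0$. On $[s_n,s_{n+1}]$, both
$|f|$ and $\|z-y\|_0$ are at most $1/n$. Hence $z(t)\to y(s_\infty)$ in $\cW$ as
$t\uparrow s_\infty$. Set $z:=y$ and $f:=0$ on $[s_\infty,L]$. Then
$z\in C([0,L];\cW)$ and $|f|\le1$, so Duhamel's formula extends to $t=s_\infty$
by continuity, and from there to $[0,L]$. Thus $z$ is a solution and
$z(L)=y(L)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $L:=\min\{1,T/2\}$, let $\eta$ be given by Proposition~\ref{prop:chart}, and
let $\varepsilon\le\varepsilon_1$. Write $m_T=m^*(T)$ as in the definition of
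the target set, and let $m^\sharp$ be the uncontrolled solution with datum
$m_0$. By Lemmas~\ref{lem:unique} and~\ref{lem:entry}, there are $t_0\le L$ and
$p\in\Sph$ such that $m^\sharp(t_0)$ and $m^*(t_0)$ are within
$C\sqrt\varepsilon/L$ of $p$ in $H^3$. The equation and the hypotheses are
invariant under $(m,u)\mapsto(Rm,Ru)$ for $R\in SO(3)$, so we may assume that
$p=e_3$.

The space $H^3$ is a Banach algebra embedded in $\cW$. If $\sqrt\varepsilon/L$
is small, we may expand the factor $(1+m_3)^{-1}$ in $\Psi^{-1}$ as a geometric
series in $(1-m_3)/2$. This shows that
\[
z_0:=\Psi^{-1}\big(m^\sharp(t_0)\big),\qquad y_0:=\Psi^{-1}\big(m^*(t_0)\big)
\]
satisfy $\|z_0\|_0,\|y_0\|_0\le C\sqrt\varepsilon/L$. We fix
$\varepsilon=\varepsilon(T,\alpha,\gamma,\omega)$ so small that this bound holds
and is at most $\eta$.

Let $y$, $z$ and $f$ be given by Proposition~\ref{prop:chart}, translated to the
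interval $[t_0,t_0+L]\subset[0,T]$. By \eqref{eq:lift} and
Lemma~\ref{lem:unique}, $\Psi(y)=m^*$ on this interval. Hence
$\Psi(z(t_0+L))=m^*(t_0+L)$. Define
\[
(m,u):=
\begin{cases}
(m^\sharp,\,0)&\text{on }[0,t_0],\\
\big(\Psi(z),\,d\Psi_z(f/\beta)\big)&\text{on }(t_0,t_0+L),\\
(m^*,\,0)&\text{on }[t_0+L,T].
\end{cases}
\]
The three pieces of $m$ agree at the junctions. By \eqref{eq:lift}, $m$ is a
strong solution of \eqref{eq:LLG}, with a control that is supported in $\omega$
and bounded by $2/|\beta|$. It is unique by Lemma~\ref{lem:unique}, and
$m(T)=m^*(T)=m_T$.
\end{proof}

\appendix

\section{The equation in stereographic coordinates}\label{app}

We verify \eqref{eq:lift}. For $z,\zeta,\xi\in\mathbb C$, write $h:=1+|z|^2$ and
$\langle\zeta,\xi\rangle:=\operatorname{Re}(\overline\zeta\xi)$. Let $P_m$ be
the orthogonal projection of $\mathbb R^3$ onto $m^\perp$.

\step{Step 1. Derivatives of $\Psi$:}
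From $\Psi(z)=\frac2h(z,1)-e_3$ we compute
\[
d\Psi_z\zeta=\frac2h(\zeta,0)-\frac{4\langle z,\zeta\rangle}{h^2}(z,1),\qquad
d\Psi_z\zeta\cdot d\Psi_z\xi=\frac4{h^2}\langle\zeta,\xi\rangle .
\]
So $d\Psi_z$ maps $\mathbb C$ conformally onto $\Psi(z)^\perp$, with norm at
most $2$. It follows that
\begin{equation}\label{eq:cross}
\Psi(z)\times d\Psi_z\zeta=d\Psi_z(i\zeta),
\end{equation}
where the sign is determined by continuity from $z=0$. Differentiating the inner
product above in $z$, in the directions $\zeta$ and $\xi$, we get
\begin{align*}
d^2\Psi_z(\zeta,\zeta)\cdot d\Psi_z\xi
&=\p_\zeta\big(d\Psi_z\zeta\cdot d\Psi_z\xi\big)-\tfrac12\p_\xi|d\Psi_z\zeta|^2\\
&=-\frac8{h^3}\big\langle2\langle z,\zeta\rangle\zeta-|\zeta|^2z,\ \xi\big\rangle
=-\frac8{h^3}\langle\overline z\zeta^2,\xi\rangle .
\end{align*}
This means that
\begin{equation}\label{eq:second}
P_{\Psi(z)}\,d^2\Psi_z(\zeta,\zeta)=d\Psi_z\big(-2\overline z\zeta^2/h\big).
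\end{equation}

\step{Step 2. The equation:}
Let $z$ solve \eqref{eq:z} with $f$ vanishing outside $\omega$, and define $m$
and $u$ by \eqref{eq:lift}. Since $z$ and $\nabla z$ are bounded, the chain rule
gives $m\in L^2(0,L;H^2)\cap H^1(0,L;L^2)$. By \eqref{eq:second} and
\eqref{eq:z},
\[
V:=P_m(\Delta m+\chi_\omega u)
=d\Psi_z\Big(\Delta z+\frac{\cN(z)+f}\beta\Big)=d\Psi_z(\p_tz/\beta).
\]
As $P_m\Delta m=\Delta m+|\nabla m|^2m$ and $P_mu=-m\times(m\times u)$, the
right-hand side of \eqref{eq:LLG} equals $\alpha V+\gamma\,m\times V$. By
\eqref{eq:cross}, this is $d\Psi_z(\p_tz)=\p_tm$, which proves \eqref{eq:lift}.

\end{document}
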